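\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of the Northcott property for special values of zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pazuki and Pengo proved that the special value of the Dedekind zeta function at an integer $n$ has the Northcott property exactly when $n \leq 0$, and they estimated the number of fields for which this value is bounded. We give a short proof of this theorem from textbook results, with a stronger estimate at $n=0$. The monotonicity of Hecke's theta function and the convexity of its Mellin transform replace the theorems of Poitou, Zimmert, Brauer--Siegel and Stark. We also reprove their theorem on pure motives at the level of $\ell$-adic realisations.
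\end{abstract}

\maketitle

\section{Introduction}

\subsection{Special values as heights}
A real valued function on a set has the \textit{Northcott property} if only finitely many elements lie below any given bound. The standard examples are the Weil height on a number field, and the absolute discriminant on the set of number fields. Pazuki and Pengo \cite{PP} asked which special values of $L$-functions have this property. Here the \textit{special value} $f^\ast(n)$ of a meromorphic function $f$ is the first non-zero coefficient of its Laurent expansion at $n$.

Their paper has two main theorems. One settles the question for Dedekind zeta functions, unconditionally and at every integer \cite[Theorem~1.2]{PP}. The other treats pure motives whose $L$-functions have the expected analytic properties \cite[Theorem~1.1]{PP}. The first has by far the more demanding proof, and simplifying it is our main purpose.

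\subsection{Earlier work}
The proof of \cite[Theorem~1.2]{PP} rests on a long list of substantial results. It uses Poitou's discriminant bounds for $n<0$, and an asymptotic formula for class numbers for $n=1$. Finiteness at $n=0$ comes from Zimmert's regulator bound \cite{Zi} and the Brauer--Siegel theorem. The effective estimate at $n=0$ needs a second argument, which treats CM fields separately and combines regulator bounds of Friedman and Pazuki with Stark's class number bound \cite{St}. Finally, fields are counted by a theorem of Couveignes \cite{Co}, which depends on the Alexander--Hirschowitz interpolation theorem.

G\'en\'ereux and Lal\'in \cite{GL}, and Caro, Pazuki and Pengo \cite{CPP}, have since studied non-integral points; for $n=0$ they refer to \cite{PP}. Recent preprints exclude Landau--Siegel zeros and deduce effective forms of the Brauer--Siegel theorem (see \cite{OAI,Ba}). These offer another route to the case $n=0$, through a much stronger statement.

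We use none of these results. Our tools are Hecke's theta formula, the formalism of Artin $L$-functions, Minkowski's second theorem and B\'ezout's theorem.

\subsection{Main results}
Let $S_B(n)$ be the set of isomorphism classes of number fields $F$ such that $|\zeta_F^\ast(n)| \leq B$.

\begin{theorem}\label{thm:main}
Let $n \in \Z$.
\begin{itemize}
\item If $n \geq 1$, then $S_B(n)$ is infinite for every sufficiently large $B$.
\item If $n \leq 0$, then $S_B(n)$ is finite for every $B$.
\end{itemize}
There is an absolute, effectively computable constant $c_0$ such that, for all $B \geq 3$,
\begin{align}
|S_B(n)| &\leq \exp\Big(\frac{c_0}{1-n}\log B\,(\log\log B)^3\Big) \qquad (n \leq -1), \label{eq:left}\\
|S_B(0)| &\leq \exp\big(c_0\log B\,(\log\log B)^4\big). \label{eq:zero}
\end{align}
\end{theorem}

This is \cite[Theorem~1.2]{PP}, with \eqref{eq:zero} in place of the weaker bound
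\[
|S_B(0)| \leq \exp\big(c_1B^{c_2\log\log B}(\log\log B)^3\big).
\]

\begin{remark}
The estimates of \cite{PP} are printed for all $B>1$, but $B$ has to be bounded away from $e$ from above. Indeed, their right hand sides are smaller than $2$ for $B \leq e$ and for $B$ near $e$, whereas $\Q,\Q(\sqrt5) \in S_1(-1)$ and $\Q,\Q(i) \in S_1(0)$. Our proof works with any fixed number larger than $e$ in place of $3$.
\end{remark}

The proof starts in Section~\ref{sec:theta} with two inequalities for the completed zeta function on the real axis. They show at once that the discriminant and $|\zeta_F^\ast(0)|$ grow exponentially with the degree. Section~\ref{sec:count} counts fields of bounded discriminant, and Section~\ref{sec:outside} deals with $n \notin \{0,1\}$. In Section~\ref{sec:inside} we treat $n=1$, and we show that at most one field in $S_B(0)$ has large discriminant. This gives finiteness and \eqref{eq:zero} together, with no mention of units or CM fields.

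For motives we prove the following statement. The word \textit{admissible} refers to the expected properties of the $L$-function, listed in Definition~\ref{def:adm}.

\begin{theorem}\label{thm:motives}
Fix a number field $F$, a prime $\ell$, integers $w,n$ with $2n<w$, and $B_1,B_2 \geq 0$. Up to isomorphism, only finitely many admissible $\ell$-adic representations $V$ of $\Gal(\overline F/F)$ of weight $w$ satisfy $|L^\ast(V,n)| \leq B_1$ and $\dim V \leq B_2$.
\end{theorem}

Here we only streamline the argument of \cite{PP}. Their Theorem~1.1 follows from Theorem~\ref{thm:motives} once one grants the properties of the $\ell$-adic realisation that their proof also uses. We do not prove those properties, which are stated in Remark~\ref{rmk:motives}.

\subsection{Conventions}
Number fields are subfields of $\overline\Q$. For a number field $F$ we write $d=r_1+2r_2$ for its degree and $D$ for the absolute value of its discriminant, adding a subscript when several fields are involved. Unless otherwise stated, implied constants are absolute and effectively computable.

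\section{Properties of Hecke's theta function}\label{sec:theta}

This section contains the analytic inequalities on which the paper is based. Put
\[
g_\R(s) := \tfrac12\pi^{-s/2}\Gamma(s/2), \qquad g_\CC(s) := (2\pi)^{-s}\Gamma(s), \qquad G := g_\R^{r_1}g_\CC^{r_2},
\]
and $\Lambda(s) := D^{s/2}G(s)\zeta_F(s)$. The Euler product gives $1 \leq \zeta_F(s) \leq \zeta(s)^d$ for $s>1$, so
\begin{equation}\label{eq:size}
\Lambda(s) = e^{O(d)}D^{s/2} \qquad (3/2 \leq s \leq 4).
\end{equation}

Hecke's proof of the functional equation \cite[Chapter~VII, \S5]{Ne} provides a constant $\lambda>0$ and a positive decreasing function $\theta$ on $\R_{>0}$, of rapid decay at infinity, such that
\begin{equation}\label{eq:hecke}
\Lambda(s) = \int_0^\infty \theta(t)\,t^{s}\,\frac{dt}{t} \quad (\Re s>1), \qquad\qquad t\,(\lambda+\theta(t)) = \lambda+\theta(1/t).
\end{equation}
The function $\theta$ is the non-constant part of the theta series, summed over the ideal classes. It is positive and decreasing because it is obtained by summing and integrating functions $\exp(-ct^{2/d})$ with $c>0$. Splitting the integral at $t=1$ gives
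\begin{equation}\label{eq:I}
\Lambda(s) = I(s)+\frac{\lambda}{s(s-1)}, \qquad\text{where}\quad I(s) := \int_1^\infty \theta(t)\,(t^s+t^{1-s})\,\frac{dt}{t}.
\end{equation}
Thus $\Lambda(s)=\Lambda(1-s)$. Since $G^\ast(0)=1$, we also get $\lambda = |\zeta_F^\ast(0)|$. On the real axis $I$ is positive, it increases for $s \geq 1/2$, and $\log I$ is convex by H\"older's inequality.

By \eqref{eq:hecke}, the function $t(\lambda+\theta(t))$ is increasing. The idea of bounding regulators with this monotonicity is due to Skoruppa \cite{Sk} (see also \cite{FS}). We use it to compare two values of $\Lambda$.

\begin{lemma}\label{lem:two}
If $1<a<b$, then
\[
a(a-1)\Lambda(a) \leq b(b-1)\Lambda(b) \qquad\text{and}\qquad \frac{\Lambda(a)}{\lambda} \leq \frac{a+b}{a-1}\Big(\frac{\Lambda(b)}{\lambda}\Big)^{a/b}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\lambda+s(s-1)I(s)$ increases for $s \geq 1$.

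For the second, define $y>0$ by $\Lambda(b)=\lambda y^b$. As $\theta$ decreases, $\Lambda(b) \geq \theta(y)y^b/b$, that is, $\theta(y) \leq b\lambda$. Hence $t\theta(t) \leq y(\lambda+\theta(y)) \leq (1+b)\lambda y$ for $t \leq y$, and
\[
\Lambda(a) \leq (1+b)\lambda y\int_0^y t^{a-2}\,dt + y^{a-b}\Lambda(b) = \frac{a+b}{a-1}\,\lambda y^a. \qedhere
\]
\end{proof}

We deduce the forms that we need of the bounds of Stark \cite{St} and Zimmert \cite{Zi}.

\begin{proposition}\label{prop:growth}
Every number field satisfies $D \gg 11^d$ and $\lambda \gg (5/4)^d$.
\end{proposition}

\begin{proof}
Since $\zeta_F(a) \geq \zeta_F(b) \geq 1$, both inequalities of Lemma~\ref{lem:two} remain true when the factor $\zeta_F$ is removed from $\Lambda$. In the second one the powers of $D$ cancel. With constants depending only on $a$ and $b$, we obtain
\[
D^{1/2} \gg Q \quad\text{and}\quad \lambda \gg G(a)\,Q^a, \qquad\text{where}\quad Q := \big(G(a)/G(b)\big)^{1/(b-a)}.
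\]
Both lower bounds are products of one factor for each infinite place. As $a,b \to 1$, the factor of $Q$ coming from $g \in \{g_\R,g_\CC\}$ tends to $\exp(-g'(1)/g(1))$. If $\gamma$ is Euler's constant, this limit is $(4\pi e^\gamma)^{1/2}>\sqrt{11}$ at a real place and $2\pi e^\gamma>11$ at a complex place. The corresponding factors of $G(a)Q^a$ tend to $(\pi e^\gamma)^{1/2}>5/4$ and $e^\gamma>(5/4)^2$. It remains to fix $a$ and $b$ close enough to $1$.
\end{proof}

In particular, we always have $\lambda \gg 1$ and $d \ll \log(3D)$.

\section{Number fields of bounded discriminant}\label{sec:count}

We need Hermite's theorem in a quantitative form that is uniform in the degree. The following bound is known, with explicit constants \cite{LO}. We follow the method of mixed traces of Ellenberg--Venkatesh \cite{EV} and Lemke Oliver--Thorne \cite{LOT}, and we take the small basis from \cite{Co}. Our only change is to replace the Alexander--Hirschowitz theorem by interpolation at the vertices of a cube.

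\begin{proposition}\label{prop:count}
For $X \geq 3$, there are at most $\exp(O(\log X\,(\log\log X)^3))$ isomorphism classes of number fields with $D \leq X$.
\end{proposition}

\begin{proof}
Since $d \ll \log X$, it suffices to prove the bound $(d^dX)^{O((\log d)^2)}$ in each degree $d \geq 2$. Let $r := \lceil\log_2 d\rceil$. For $x=(x_1,\dots,x_d) \in (\CC^r)^d$ and a multi-index $\nu \in \{0,1,2,3\}^r$, put $p_\nu(x) := \sum_i x_i^\nu$. If $v \in \{0,1\}^r$, the polynomial
\[
(z_j-v_j)\prod_{k=1}^r(z_k+v_k-1)^2
\]
has degree at most $3$ in each variable. Its differential is $dz_j$ at $v$, and is zero at the other points of $\{0,1\}^r$. So the $dp_\nu$ span the cotangent space at $x$ whenever $x_1,\dots,x_d$ are distinct points of $\{0,1\}^r$. We can therefore select $rd$ of the $p_\nu$ whose Jacobian determinant $J$ is a non-zero polynomial. The degree of $P := J\prod_{i<i'}(x_{i,1}-x_{i',1})$ is at most $3r^2d+d^2 \leq 4d^3$.

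Now let $F$ have degree $d$, embeddings $\sigma_1,\dots,\sigma_d$, and $D \leq X$. Write $\|\alpha\| := \max_i|\sigma_i\alpha|$. Minkowski's second theorem gives linearly independent $\omega_i \in \mathcal O_F$ with $1 \leq \|\omega_1\| \leq \dots \leq \|\omega_d\|$ and $\prod_i\|\omega_i\| \leq X^{1/2}$. The first $\lfloor d/2\rfloor+1$ of them thus satisfy $\|\omega_i\| \leq X^{1/d}$. The products $\omega_i\omega_j$ of these span $F$. Indeed, if a linear form $\varphi \neq 0$ vanished on all the products, then the non-degenerate bilinear form $\varphi(\alpha\beta)$ would have a totally isotropic subspace of dimension greater than $d/2$. Hence $F$ has a $\Q$-basis of integers $\eta_k$ with $\|\eta_k\| \leq X^{2/d}$.

Put $\alpha_j := \sum_k u_{j,k}\eta_k$ for $1 \leq j \leq r$, and $x_i := (\sigma_i\alpha_1,\dots,\sigma_i\alpha_r)$. The linear substitution $u \mapsto x$ is invertible, so $P(x) \neq 0$ for some integers $0 \leq u_{j,k} \leq 4d^3$. For this choice $F \cong \Q(x_{1,1})$ and $\|\alpha_j\| \leq H := 4d^4X^{2/d}$. Each $p_\nu(x)=\operatorname{Tr}_{F/\Q}(\alpha^\nu)$ is an integer of absolute value at most $dH^{3r}$. By B\'ezout's theorem, the values of the selected $p_\nu$ leave at most $(3r)^{rd}$ possibilities for a point $x$ with $J(x) \neq 0$. So the number of fields is at most
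\[
\big(3r(2dH^{3r}+1)\big)^{rd} = (d^dX)^{O((\log d)^2)}. \qedhere
\]
\end{proof}

\section{Special values outside the critical strip}\label{sec:outside}

As in \cite{PP}, the functional equation reduces the values to the left of the critical strip to convergent Euler products.

\subsection{Number fields}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n \notin \{0,1\}$]
If $n \geq 2$, every quadratic field satisfies $\zeta_F(n) \leq \zeta(n)^2$.

Let $n=-m \leq -1$. The functional equation gives
\[
|\zeta_F^\ast(-m)| = D^{m+1/2}\,\zeta_F(m+1)\,\Big(\frac{m!}{\kappa\,(2\pi)^m}\Big)^{r_1}\Big(\frac{m!}{(2\pi)^{m+1/2}}\Big)^{2r_2},
\]
where $\kappa=\pi$ for odd $m$ and $\kappa=2$ for even $m$. Both denominators are at most $\pi(2\pi)^m \leq 8^{m+1/2}$. Since $8^8<11^7$, Proposition~\ref{prop:growth} gives $D/8^d \geq cD^{1/8}$ for an absolute $c>0$. As $m!$ grows faster than any exponential, we find that
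\[
|\zeta_F^\ast(-m)| \geq m!\,(cD^{1/8})^{m+1/2} \gg (3D)^{(m+1)/16},
\]
uniformly in $m$ and $F$. For $B \geq 3$, every field in $S_B(n)$ thus satisfies $3D \leq X := B^{C/(1-n)}$, with $C$ absolute. If $X<3$, then $S_B(n)$ is empty. Otherwise Proposition~\ref{prop:count} gives \eqref{eq:left}, because $\log\log X \ll \log\log B$. Finally, $S_B(n) \subseteq S_3(n)$ for $B<3$.
\end{proof}

\subsection{Pure motives}
Fix a number field $F$, a prime $\ell$ and an integer $w$. We write $q_\fp$ for the norm of a prime $\fp$ of $F$, and $G_F := \Gal(\overline F/F)$.

\begin{definition}\label{def:adm}
A continuous semi-simple representation $V$ of $G_F$ over $\Q_\ell$ is \textit{admissible of weight $w$} if it comes with an Euler product $L(V,s)=\prod_\fp P_\fp(q_\fp^{-s})^{-1}$ and an integer $N \geq 1$ such that:
\begin{itemize}
\item each $P_\fp(t)$ is a product of at most $\dim V$ factors $1-\alpha t$ with $|\alpha| \leq q_\fp^{w/2}$;
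\item if $\fp \nmid \ell N$, then $V$ is unramified at $\fp$ and $P_\fp(t)=\det(1-t\operatorname{Frob}_\fp \mid V) \in \Z[t]$;
\item $L(V,s)$ is meromorphic on $\CC$, and $\widehat L(s) := L_\infty(s)L(V,s)$ satisfies
\[
\widehat L(s) = \pm N^{\frac{w+1}{2}-s}\,\widehat L(w+1-s),
\]
where $L_\infty$ is a product of at most $d_F\dim V$ factors $g_\R(s-\mu)$ or $g_\CC(s-\mu)$, with $\mu \in \Z$ and $|\mu| \leq |w|+1$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:motives}]
We have
\[
B_1 \geq |L^\ast(V,n)| = N^{\frac{w+1}{2}-n}\cdot\Big|\frac{L_\infty^\ast(w+1-n)}{L_\infty^\ast(n)}\Big|\cdot|L(V,w+1-n)|.
\]
There are finitely many possible $L_\infty$, so the middle factor is bounded away from zero. The last factor is at least $\zeta_F(3/2)^{-B_2}$, because $w+1-n \geq (w+3)/2$. Hence $N$ is bounded, and the primes dividing $\ell N$ lie in a fixed finite set $\Sigma$.

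We conclude with Faltings's argument \cite{Fa,De}. Let $E$ be the compositum of the Galois extensions of $F$ of degree at most $\ell^{2B_2^2}$ that are unramified outside $\Sigma$. It is a number field by the Hermite--Minkowski theorem. By Chebotarev's theorem, the Frobenius classes of some finite set $T$ of primes outside $\Sigma$ cover $\Gal(E/F)$. The traces on $V$ of these classes are bounded integers, so it suffices to show that they determine $V$.

Suppose that $V$ and $V'$ have the same traces at $T$. Let $A$ be the $\Z_\ell$-span of the image of $G_F$ in $\operatorname{End}(V)\times\operatorname{End}(V')$. It is free of rank at most $2B_2^2$, so $G_F \to (A/\ell A)^\times$ factors through $\Gal(E/F)$. By Nakayama's lemma, the Frobenius elements above $T$ span $A$. Thus the semi-simple representations $V$ and $V'$ have the same character, and are isomorphic.
\end{proof}

\begin{remark}\label{rmk:motives}
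In \cite[Theorem~1.1]{PP} finiteness is asserted for the motives $X$ themselves. The proof given there works with one prime $\ell$ for all $X$, takes the realisations $R_\ell(X)$ to be semi-simple with integral Frobenius polynomials, and uses that $R_\ell(X)$ determines $X$. Under the first two conditions, the axioms of \cite[Definitions~5.1 and~5.5]{PP} make $R_\ell(X)$ admissible (we read their bound on the roots of $P_\fp$ as a bound on the inverse roots). The third then turns Theorem~\ref{thm:motives} into their statement.

All three conditions hold for $X=H^1(A)$ with $A$ an abelian variety, by \cite{Fa}. For general motives the third is a statement in the style of the Tate conjecture. We do not know how to establish these conditions in general, and we do not claim the theorem for motives without them.
\end{remark}

\section{Special values inside the critical strip}\label{sec:inside}

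It remains to prove Theorem~\ref{thm:main} for $n=1$ and $n=0$.

\subsection{The value at one}
As in \cite{PP}, where the idea is credited to Nordentoft, we average over imaginary quadratic fields. A trivial count of Gauss's reduced forms is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=1$]
The class number $h$ of the quadratic field of discriminant $-D$ is at most the number of integer triples with $|b| \leq a \leq c$ and $4ac-b^2=D$. If $D \leq X$, then $3ac \leq X$. So $a \leq \sqrt X$, and each $a$ leaves at most $3a$ choices for $b$ and $X/(3a)$ choices for $c$. These class numbers therefore have sum at most $X^{3/2}$. For large $X$ there are $\gg X$ square-free integers $D \equiv 3 \pmod 4$ in $(X/2,X]$. One of them has $h \ll \sqrt D$, and hence $\zeta_F^\ast(1)=\pi h/\sqrt D \ll 1$. Letting $X \to \infty$ gives infinitely many such fields.
\end{proof}

\subsection{Real zeros}
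By \eqref{eq:I}, the zeros of $\zeta_F$ in $(0,1)$, with their multiplicities, are the solutions of
\begin{equation}\label{eq:zeros}
s(1-s)I(s) = \lambda.
\end{equation}
The use of this identity goes back to Siegel \cite{Si}. Together with the convexity of $\log I$, it gives all the estimates on real zeros that we need, including their repulsion.

\begin{lemma}\label{lem:zeros}
There is an absolute, effectively computable $c>0$ such that the following statements hold for every number field $F$, with $\mathcal L := c\log(3D)$.
\begin{itemize}
\item[(i)] If $\lambda \leq e^{-cd}D^{1/10}$, then $\zeta_F(1-\delta)=0$ for some $0<\delta<D^{-2/5} \leq 1/2$.
\item[(ii)] If $\zeta_F(1-\delta)=0$ with $0<\delta \leq 1/2$, then $\delta \geq e^{-O(d)}D^{-3/4}$.
\item[(iii)] If $\zeta_F(1-\delta)=\zeta_F(1-\delta')=0$ with $0<\delta' \leq \delta \leq 1/2$, then $\delta \leq \delta'e^{\mathcal L\delta}$. If also $\delta<1/\mathcal L$, then $\delta=\delta'$ and this zero is simple.
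\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $s := 1-D^{-2/5}$. If $c$ is large, the hypothesis forces $s \geq 1/2$, because $\lambda \gg 1$. It also gives $\lambda \leq \Lambda(2)$ by \eqref{eq:size}, so that $I(2) \geq \Lambda(2)/2$. By convexity and \eqref{eq:size},
\[
I(s) \geq \frac{I(2)^2}{I(4-s)} \geq \frac{\Lambda(2)^2}{4\Lambda(4-s)} \geq e^{-O(d)}D^{s/2} \geq e^{-O(d)}D^{1/2}.
\]
For large $c$ we get $s(1-s)I(s) \geq e^{-O(d)}D^{1/10}>\lambda$. The left hand side of \eqref{eq:zeros} vanishes at $1$, so \eqref{eq:zeros} has a solution between $s$ and $1$.

(ii) We have $1 \ll \lambda \leq \delta I(1-\delta) \leq \delta I(3/2) \leq \delta\Lambda(3/2)$, and we apply \eqref{eq:size}.

(iii) The existence of a zero gives $I(1) \geq I(1-\delta) \geq \lambda \gg 1$. Put $f(s) := \log(sI(s))$. For $1/2 \leq s \leq 1$ and large $c$, convexity yields
\[
f'(s) \leq 2+\log I(2)-\log I(1) \leq \log D+O(d) \leq \mathcal L.
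\]
Equation \eqref{eq:zeros} reads $f(s)+\log(1-s)=\log\lambda$. Hence $\log(\delta/\delta')=f(1-\delta')-f(1-\delta) \leq \mathcal L\delta$. If $\delta<1/\mathcal L$, then $f(s)+\log(1-s)$ has negative derivative on $[1-\delta,1)$, which proves the last claim.
\end{proof}

To compare two fields we use a classical lemma of Heilbronn \cite{He} and Stark \cite[Theorem~3]{St}. We recall its proof, in the form given by Foote and Murty \cite{FM}. It needs the invariance of Artin $L$-functions under induction, their meromorphy, and the holomorphy away from $s=1$ of those attached to one-dimensional characters \cite[Chapter~VII]{Ne}.

\begin{lemma}\label{lem:heilbronn}
Let $F$ and $K$ be subfields of a Galois number field $E$. Suppose that $\zeta_F(\beta)=0$ for some $\beta \in (0,1)$. Then $\zeta_E(\beta)=0$. If this zero of $\zeta_E$ is simple and $\zeta_K(\beta)=0$, then $\zeta_{F\cap K}(\beta)=0$.
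\end{lemma}

\begin{proof}
Put $\phi := \sum_\chi \ord_{s=\beta}L(\chi,s)\cdot\chi$, summed over the irreducible characters of $\Gal(E/\Q)$. By Frobenius reciprocity, $\langle\phi|_H,\psi\rangle=\ord_{s=\beta}L(\psi,s)$ for every character $\psi$ of a subgroup $H$. In particular,
\[
\langle\phi|_H,1\rangle=\ord_{\beta}\zeta_{E^H} \qquad\text{and}\qquad \phi(1)=\ord_\beta\zeta_E.
\]
If $H$ is cyclic, then $\phi|_H$ is a non-negative combination of one-dimensional characters. Thus $|\phi(g)| \leq \phi(1)$ for every $g$. As $\zeta_F(\beta)=0$, we have $\phi \neq 0$, and so $\phi(1) \geq 1$.

If $\phi(1)=1$, then $\langle\phi,\phi\rangle \leq 1$, so $\phi$ is a one-dimensional character. Then $\zeta_{E^H}(\beta)=0$ exactly when $E^H$ contains the fixed field of $\ker\phi$. This condition is preserved by intersection.
\end{proof}

\subsection{The value at zero}
We now play two fields against each other, as Siegel \cite{Si} and Tatuzawa \cite{Ta} did for quadratic fields. We use two standard facts. First, a proper extension of a number field $k$ has discriminant at least $D_k^2$. Second, the root discriminant $D^{1/d}$ of a compositum is at most the product of the root discriminants of its factors, because its different divides the product of their differents.

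\begin{proposition}\label{prop:one}
There is an absolute, effectively computable $C>0$ with the following property. For every integer $m \geq 2$, at most one number field satisfies
\[
d \leq m, \qquad \lambda \leq e^m, \qquad D \geq m^{Cm}.
\]
\end{proposition}

\begin{proof}
Let $F$ and $K$ be such fields, with $D_F \leq D_K$. Throughout, $C$ is taken large enough. By Lemma~\ref{lem:zeros}(i), their zeta functions have zeros $1-\delta_F$ and $1-\delta_K$ with
\[
0<\delta_F<D_F^{-2/5} \qquad\text{and}\qquad 0<\delta_K<D_K^{-2/5}.
\]
Let $E$ be the compositum of all the conjugates of $F$ and $K$. By Lemma~\ref{lem:heilbronn}, both zeros are zeros of $\zeta_E$. The field $E$ has degree at most $(m!)^2$ and root discriminant at most $D_FD_K$. Hence $\mathcal L_E \leq m^{O(m)}\log D_K$. Since $D_K \geq D_F \geq m^{Cm}$, it follows that
\[
\mathcal L_E\,\delta_F \leq \tfrac15\log D_K \qquad\text{and}\qquad \mathcal L_E<D_K^{1/5}.
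\]
Therefore
\[
\max(\delta_F,\delta_K) \leq \delta_K\,e^{\mathcal L_E\delta_F} \leq D_K^{-1/5}<1/\mathcal L_E,
\]
where the first inequality is trivial if $\delta_F \leq \delta_K$, and is Lemma~\ref{lem:zeros}(iii) for $E$ otherwise. By the last part of that lemma, the two zeros coincide and form a simple zero of $\zeta_E$.

By Lemma~\ref{lem:heilbronn}, $1-\delta_K$ is then a zero of $\zeta_k$, where $k := F\cap K$. Lemma~\ref{lem:zeros}(ii) gives $e^{-O(m)}D_k^{-3/4} \leq D_K^{-2/5}$, and so
\[
D_k^2 \geq e^{-O(m)}D_K^{16/15}>D_K \geq D_F.
\]
Neither $F$ nor $K$ can be a proper extension of $k$. Hence $F=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=0$]
We may assume that $B \geq 3$. By Proposition~\ref{prop:growth}, there is an integer $m$ with $2 \leq m \ll \log B$ such that every field in $S_B(0)$ has $d \leq m$ and $\lambda \leq e^m$. By Proposition~\ref{prop:one}, all of these fields but at most one satisfy
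\[
\log D \leq Cm\log m \ll \log B\,\log\log B.
\]
Proposition~\ref{prop:count} now gives \eqref{eq:zero}, and in particular $S_B(0)$ is finite.
\end{proof}

\end{document}
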